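\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Dc}{\check{\mathcal D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\dgCat}{\mathrm{dgCat}_k}
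\newcommand{\Vect}{\mathrm{Vect}_k}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\colim}{colim}

\title{Nonlinear Traces on Artin Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Zvi and Nadler identified the Hochschild homology of ind-coherent sheaves on a stack with volume forms on its loop space, and proper pushforward with integration. Their stacks live in characteristic zero and have affine stabilizers, and their proper maps are schematic. We prove these formulas, and the resulting Grothendieck-Riemann-Roch and Atiyah-Bott-Lefschetz theorems, for all derived Artin $n$-stacks almost of finite type over any perfect field. They hold for all cohomologically proper maps, which need be neither representable nor proper. In characteristic zero we obtain the same formulas for all coherent $\cD$-modules, safe or not. The main new ingredient is a K\"unneth formula for coherent objects on arbitrary Artin stacks. Examples show that neither perfectness of the field nor cohomological properness can be dropped.
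\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the range of validity of the character and fixed point formulas of Ben-Zvi and Nadler \cite{BN}. In a category of correspondences, the dimension of a stack is its loop space and the trace of a self-map is its fixed point locus. A symmetric monoidal theory of sheaves turns these nonlinear identities into linear ones. The nonlinear identities hold for every stack. The linear ones were proved in characteristic zero, for stacks with affine stabilizers, and for proper schematic maps. We remove all three restrictions.

Section~\ref{summary} states the results and Section~\ref{overview} describes the method. Sections~\ref{cat} and~\ref{geom} recall what we need about traces in category theory and in geometry. Sections~\ref{sheaves} and~\ref{kunneth} construct the sheaf theories and show that they are symmetric monoidal. Section~\ref{traces} derives the formulas.

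\subsection{Summary}\label{summary}

\begin{setting}\label{setting}
The ground field $k$ is perfect, of any characteristic. A \emph{scheme} is a separated derived scheme almost of finite type over $k$. A \emph{stack} is a derived Artin $n$-stack, for some $n$, almost of finite type over $k$; in particular it is quasi-compact, with quasi-compact iterated diagonals. Nothing is assumed about stabilizers.

We write $\cS^c(X)$ for the dg category of bounded complexes with coherent cohomology in one of the following two theories, and put $\cS(X)=\Ind\cS^c(X)$:
\begin{enumerate}
\item $\cO$-modules, in which case we write $\cS=\cQ^!$;
\item $\cD$-modules, when $\operatorname{char}k=0$, in which case we write $\cS=\Dc$.
\end{enumerate}
Objects of $\cS^c(X)$ are called \emph{coherent}.
\end{setting}

For the QCA stacks of \cite{BN}, $\cQ^!(X)$ is the category used there \cite{DG}. The category of $\cD$-modules used there is the subcategory of $\Dc(X)$ generated by the safe coherent objects. For instance, it does not see the constant sheaf on $B\mathbb G_m$ as a compact object.

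Let $\omega_X$ be the dualizing complex and $\omega(X)=\Gamma(X,\omega_X)$ its derived global sections. For $\Dc$ these are the ordinary Borel-Moore chains, with no renormalization. Let $\cL X=X\times_{X\times X}X$ be the derived loop space.

\begin{defn}\label{cp}
A map of stacks $f:X\to Y$ is \emph{cohomologically proper} if, for every map $V\to Y$ from a scheme, pushforward along $X\times_YV\to V$ preserves coherent objects.
\end{defn}

This class is closed under composition and base change, and contains the proper schematic maps. When $Y$ is a scheme, it suffices that $f_*$ itself preserve coherence (Lemma~\ref{adjoints}).

\begin{example}
For $\cS=\cQ^!$ the following maps are cohomologically proper.

$\bullet$ Proper maps with finite diagonal and linearly reductive relative stabilizers, such as $B\mu_p\to pt$ \cite{AOV}.

$\bullet$ Good moduli space morphisms \cite[Theorem 4.16]{Al}.

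$\bullet$ The map $BG\to pt$ for $G$ connected reductive \cite[II.4]{Ja}. In positive characteristic this map has infinite cohomological dimension unless $G$ is a torus.
\end{example}

A self-correspondence $X\xleftarrow{s}Z\xrightarrow{t}X$ has a fixed point locus $Z|_\Delta=Z\times_{X\times X}X$ and defines an endofunctor $\Phi_Z=t_*s^!$. As in \cite{BN}, a map $(X,Z)\to(Y,W)$ is a map $f:X\to Y$ with an identification $Z\simeq X\times_YW$ of correspondences from $X$ to $Y$. It induces a map $\tau:Z|_\Delta\to W|_\Delta$.

\begin{thm}\label{main}
In Setting~\ref{setting}, $\cS$ is a symmetric monoidal functor on the category of all correspondences of stacks. In particular $\cS(X)\otimes\cS(Y)\simeq\cS(X\times Y)$. Moreover:

\medskip
$\bullet$ For every stack $X$ there is a canonical identification
$$HH_*(\cS(X))\simeq\omega(\cL X).$$

$\bullet$ For every cohomologically proper $f:X\to Y$, the induced map on Hochschild homology is the map on global sections of a canonical morphism of sheaves
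$$\textstyle\int_{\cL f}:(\cL f)_*\omega_{\cL X}\longrightarrow\omega_{\cL Y}$$
(Definition~\ref{integration}). For $f$ proper and schematic, this is the Grothendieck trace of $\cL f$.

\medskip
$\bullet$ {\bf Grothendieck-Riemann-Roch:} For $f$ cohomologically proper and $M\in\cS(X)$ coherent,
$$[f_*M]=\textstyle\int_{\cL f}[M]\in H^0\omega(\cL Y).$$

$\bullet$ {\bf Extension to traces:} For every self-correspondence $Z$ we have $\Tr(\Phi_Z)\simeq\omega(Z|_\Delta)$. For a map $(X,Z)\to(Y,W)$ with $f$ cohomologically proper, the induced map on traces is the map on global sections of a canonical morphism $\int_\tau:\tau_*\omega_{Z|_\Delta}\to\omega_{W|_\Delta}$.

\medskip
$\bullet$ {\bf Atiyah-Bott-Lefschetz:} Let $X\to pt$ be cohomologically proper and let $g$ be any self-map of $X$, with fixed point locus $X^g$. A coherent object $M$ with a map $u:M\to g_*M$ has a character $[M,u]\in H^0\omega(X^g)$, and
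$$\sum_i(-1)^i\operatorname{trace}\bigl(u\mid H^i(X,M)\bigr)=\textstyle\int_{X^g}[M,u].$$
\end{thm}

The last formula applies in particular to equivariant objects and to $k$-points of any algebraic group acting on $X$, affine or not. The following consequence extends the loop space formula of \cite{BFN} to smooth stacks that need not be perfect in the sense of that paper.

\begin{corollary}\label{smooth}
For every smooth stack $X$ we have $HH_*(\Perf X)\simeq\Gamma(\cL X,\cO)$. In particular, for every affine group scheme $G$ of finite type over $k$, with $G$ acting on $k[G]$ by conjugation,
$$HH_{-i}\bigl(D^b(\operatorname{rep}G)\bigr)\simeq H^i(G,k[G]).$$
\end{corollary}

The hypotheses on the field and on the maps are needed.

\begin{prop}\label{sharp}
Let $\cS=\cQ^!$.
\begin{enumerate}
\item Over every imperfect field there is a finite scheme $X$ for which $HH_*(\cS(X))\not\simeq\omega(\cL X)$.
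\item In characteristic $p$ there is a proper map $f:X\to pt$, and a coherent $M$ with $f_*M$ coherent, such that $[M]=0$ and $[f_*M]=1$.
\item There is a map $f$ such that $f_*$ preserves coherence and is nonzero on Hochschild homology, but every morphism $(\cL f)_*\omega_{\cL X}\to\omega_{\cL Y}$ is zero.
\end{enumerate}
\end{prop}

By (2), properness cannot replace cohomological properness. By (3), the base changes cannot be omitted from Definition~\ref{cp}.

\begin{remark}
We do not revisit the case of ind-inf-schemes in \cite{BN}. We identify the maps on traces up to homotopy, and do not discuss their equivariance for loop rotation.
\end{remark}

\subsection{Inspirations and earlier work}

The statement we generalize is \cite[Theorem 1.4]{BN}. It rests on the sheaf theory of Gaitsgory and Rozenblyum \cite{GR}, and on the K\"unneth formula of Drinfeld and Gaitsgory for QCA stacks in characteristic zero \cite{DG}. The functoriality of traces is developed further in \cite{HSS}, the Atiyah-Bott formula is made explicit in \cite{KP}, and the circle action is studied in \cite{LZ}. For Deligne-Mumford stacks, Riemann-Roch on the inertia stack goes back to To\"en \cite{To1}.

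The closest work in positive characteristic is that of Zhu \cite[\S9.3]{Zh}. He constructs ind-coherent sheaf theories on algebraic $1$-stacks over a regular base, and computes traces when the exterior product is an equivalence. See also \cite{ADR,CW} for these theories, and \cite{DT} for the K\"unneth problem for ind-perfect complexes. To our knowledge, beyond the QCA case the exterior product was known to be an equivalence only for special classes of stacks.

We borrow several ideas. Elagin, Lunts and Schn\"urer \cite{ELS} used generic simple modules and their separability to prove smoothness of derived categories of finite algebras, and Section~\ref{kunneth} adapts this idea. Passing to pro-objects is Deligne's approach to duality, as presented in \cite{Sch}. The extension to stacks is that of Heyer and Mann \cite{HM}. Cohomological properness comes from Halpern-Leistner and Preygel \cite{HLP}, although we require no bound on cohomological dimension. Our integration map is a relative characteristic class in the style of Lu and Zheng \cite{LuZ}. The category $\Dc$ is the renormalization of $\cD$-modules used in \cite{AG}.

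\section{Overview}\label{overview}

\subsection{Sheaves}
Usually the category of sheaves on a stack is the limit of the categories on a smooth atlas. For $B(\mathbb Z/p)$ in characteristic $p$, or for the classifying stack of an elliptic curve, coherent sheaves are not compact in this limit and global sections is not continuous. We therefore descend only bounded below complexes, and recover $\cS(X)$ from them at the end.

\subsection{The K\"unneth formula}
Since $\cS$ does not satisfy smooth descent, the K\"unneth formula does not reduce to the case of schemes. Instead we localize at the generic points of $X$. There every sheaf is built from simple objects. Their endomorphism rings are division algebras, finite over finitely generated fields. As $k$ is perfect, these algebras have finite bimodule resolutions, and such a resolution produces a finite resolution by exterior products.

\subsection{Integration}
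For a cohomologically proper map, the right adjoint of $f_*$ need not be $f^!$. The K\"unneth formula shows that this adjoint commutes with base change over a scheme, which allows us to define integration locally on $Y$. To compare the local construction with the global one, we observe that the map on traces depends on only one of the two triangle identities of an adjunction.

\section{Traces in category theory}\label{cat}

Let $\dgCat$ be the $\infty$-category of presentable dg categories and continuous functors. An endofunctor $\Phi$ of a dualizable $A\in\dgCat$ has a trace $\Tr(\Phi)\in\Vect$, and $\Tr(\id_A)=HH_*(A)$.

Let $F:A\to B$ be a functor of compactly generated categories that preserves compact objects, so that its right adjoint $F^\times$ is continuous. A transformation $\alpha:F\Phi\to\Psi F$ induces a map
\begin{equation}\label{tracemap}
\Tr(F,\alpha):\Tr(\Phi)\to\Tr(F^\times F\Phi)\to\Tr(F^\times\Psi F)\simeq\Tr(\Psi FF^\times)\to\Tr(\Psi),
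\end{equation}
built from the unit, $\alpha$, cyclicity and the counit. These maps are compatible with composition \cite[\S3.5]{BN}, \cite[\S2]{HSS}.

A compact object $M\in A$ with a map $u:M\to\Phi M$ is such a pair $(F,\alpha)$ with source $(\Vect,\id)$. It defines the character $[M,u]\in H^0\Tr(\Phi)$, and we put $[M]=[M,\id]$. For $A=\Vect$ and $\Phi=\id$ the character is the supertrace. Compatibility with composition gives
\begin{equation}\label{abstractGRR}
\Tr(F,\alpha)[M,u]=[FM,\alpha\circ Fu].
\end{equation}

\section{Traces in geometry}\label{geom}

Let $\Corr$ be the symmetric monoidal $\infty$-category of stacks and correspondences. Every object is self-dual via its diagonal, and the trace of a self-correspondence $Z$ is $Z|_\Delta$. The cyclicity of traces is the evident identification of iterated fiber products \cite[Proposition 4.1, Lemma 4.4]{BN}. These facts use only the existence of finite limits.

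We fix notation for a map $f:(X,Z)\to(Y,W)$. Let $s,t$ be the legs of $Z$ and $s',t'$ those of $W$, and let $h:Z\to W$ be the projection. Put $T=W|_\Delta$, with projection $j:T\to W$. We regard $W$ and $T$ as stacks over $Y$ through $s'$. Let
$$b:X_T=X\times_YT\simeq Z\times_WT\longrightarrow T$$
be the base change of $f$. We also write $s,t$ for the composites $X_T\to Z\to X$, so that $s$ is the projection to $X$.

\begin{lemma}\label{squares}
There are Cartesian squares
$$
\xymatrix{Z\ar[r]^-{(ft,s)}\ar[d]_h&Y\times X\ar[d]^{1\times f}\\ W\ar[r]^-{(t',s')}&Y\times Y}
\qquad\qquad
\xymatrix{Z|_\Delta\ar[r]\ar[d]_a&X\ar[d]^{\Delta_f}\\ X_T\ar[r]^-{(t,s)}&X\times_YX}
$$
and $\tau=b\circ a$.
\end{lemma}

\begin{proof}
The first square restates the identification $Z\simeq X\times_YW$. For the second, note that $X_T\simeq Z\times_{Y\times Y}Y\simeq Z\times_{X\times X}(X\times_YX)$, and restrict along $\Delta_f$.
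\end{proof}

When $Z$ and $W$ are the identity correspondences, $\tau=\cL f$.

\section{Sheaves on stacks}\label{sheaves}

A \emph{formalism} is a lax symmetric monoidal functor from a correspondence category to $\infty$-categories. It encodes pullbacks $f^!$, pushforwards $f_*$ and exterior products $\boxtimes$, together with base change and projection formulas.

Degrees are cohomological. A functor is \emph{left bounded} if it is left t-exact up to a shift. It is \emph{almost continuous} if it preserves filtered colimits of uniformly bounded below diagrams.

\subsection{Foundations}
We use two known results. The first summarizes Grothendieck duality and the theory of $\cD$-modules on schemes. See \cite{GR} in characteristic zero. For $\cQ^!$ in any characteristic see \cite[Lecture VIII]{Sch} and \cite[\S9.3]{Zh}, and see \cite{CLL} for the $2$-categorical structure that records the coherence in (4).

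\begin{thm}\label{schemes}
On schemes, $\cS$ is a formalism with values in $\dgCat$ and has the following properties.
\begin{enumerate}
\item $\cS(V)$ has a t-structure whose bounded below part $\cS^+(V)$ is the usual bounded below derived category. The heart is locally noetherian, and its noetherian objects are the coherent ones. All $f_*$ and $f^!$ are left bounded. Pushforward along a closed immersion is t-exact, and preserves and detects coherence in $\cS^+$.
\item The product $\boxtimes$ is t-exact and preserves coherence. For coherent objects,
$$\Hom(M,M')\otimes\Hom(N,N')\simeq\Hom(M\boxtimes N,M'\boxtimes N').$$
\item For $p$ smooth of relative dimension $d$, the functor $p^![-d]$ is t-exact and preserves coherence. On $\cS^+$, the functor $p_*$ has a left adjoint $p^*$, compatible with $!$-base change and locally isomorphic to a shift of $p^!$. The categories $\cS^+$ satisfy smooth descent.
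\item A proper map $f:V'\to V$ has a trace $\theta_f:f_*\omega_{V'}\to\omega_V$, which induces the counit of an adjunction $(f_*,f^!)$. The traces are coherently compatible with base change and composition.
\end{enumerate}
\end{thm}

For the second result, consider a formalism $\cE$ with values in presentable stable categories and continuous functors. A map is \emph{suave} if pushforward along it has a right adjoint compatible with all base changes. This right adjoint is then a twist of the pullback.

\begin{thm}[{\cite[Theorem 3.4.11, \S\S4.4--4.5, Lemma 4.7.1]{HM}}]\label{HM}
\leavevmode
\begin{enumerate}
\item The \v Cech nerve of a suave map with conservative pullback satisfies descent, both for pullbacks and for the right adjoints of pushforwards.
\item If $\cE$ is defined on schemes and satisfies \'etale descent, it extends to a formalism on \'etale sheaves that takes colimits to limits. Pushforward is defined for a class of maps that contains the maps of schemes, is local on the target, and is local on the source for suave surjections. Suaveness is local in the same two senses.
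\end{enumerate}
\end{thm}

\subsection{Extension to stacks}
Schemes have \emph{level} $0$. A stack has level $\le n+1$ if its diagonal and some smooth atlas $p:U\to X$ by a scheme have level $\le n$. Here a map has level $\le n$ if its base changes to schemes do. Every stack has finite level.

We write $p_m:U_m\to X$ for the \v Cech nerve of $p$, and $r_m:U_m\to U$ for the first projection. If $X$ has level $\le n+1$, then $U_m$, $p_m$ and $r_m$ have level $\le n$.

\begin{prop}\label{stacks}
$\cS$ extends to a formalism $\Corr\to\dgCat$, with $\cS(X)=\Ind\cS^c(X)$ and $\cS^+(X)\simeq\lim_{V\to X}\cS^+(V)$, the limit being over schemes. Statements (1)--(3) of Theorem~\ref{schemes} hold for stacks. Statement (4) holds for proper schematic maps, with the compatibilities understood up to homotopy.
\end{prop}

\begin{proof}
\emph{Step 1: an auxiliary formalism.} For a scheme $V$, form
$$\cC(V)=\Ind\bigl(\cS^+(V)^{\op}\bigr)$$
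in a larger universe, with its induced t-structure. The categories $\cS^+$ are closed under the three operations, so $\cC$ is a presentable formalism. Pullback, pushforward and exterior product with a compact object are right t-exact up to a shift. Hence the localizing subcategories $\cN(V)=\bigcap_n\cC(V)^{\le-n}$ are preserved by pullback, pushforward and exterior product with any object. The quotient $\cE=\cC/\cN$ is therefore a presentable formalism. It has three properties.

(a) The functor $\cS^+(V)^{\op}\to\cE(V)$ is fully faithful. Indeed, each $F\in\cS^+(V)$ is the colimit of its truncations $\tau^{\le n}F$. In $\cC(V)$ it is thus a limit of bounded objects, and so is right orthogonal to $\cN(V)$.

(b) This functor takes the totalization of a cosimplicial object $F^\bullet$ of $\cS(V)^{\ge0}$ to a geometric realization. Indeed, the fiber of $\Tot F^\bullet\to\Tot_mF^\bullet$ lies in degrees $>m$, so the cone of the comparison map lies in $\cN(V)$.

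(c) Smooth maps are suave, and smooth surjections have conservative pullback. The first claim follows from Theorem~\ref{schemes}(3), because passing to opposites turns $p^*$ into a right adjoint. For the second, $p^![-d]$ is exact and faithful on hearts, hence also on the hearts of $\cC$. It remains to note that an object of $\cC(V)$ with zero cohomology lies in $\cN(V)$. This holds because $\cC(V)$ is generated by bounded above objects, so that $\bigcap_n\cC(V)^{\ge n}=0$.

\emph{Step 2: descent.} By (c) and Theorem~\ref{HM}, $\cE$ satisfies \'etale descent and extends to sheaves. By induction on the level, every map of stacks has a pushforward and every smooth map is suave. For the induction step, base change to a scheme and cover the source by an atlas of smaller level.

Define $\cS^+(X)=\lim_{V\to X}\cS^+(V)$. By (a), it is a full subcategory of $\cE(X)^{\op}$. Smooth descent gives it a t-structure for which $p^![-d]$ is t-exact for all smooth $p$. The operations $f^!$ and $\boxtimes$ preserve $\cS^+$. Checking on atlases, they are left bounded and t-exact respectively, and both are almost continuous.

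For smooth $p$, let $p^*$ be the left adjoint of $p_*$ on $\cE^{\op}$. It is a twist of $p^!$, and the twist is compatible with base change and composition. By the case of schemes, the twist is locally a shift. Thus $p^*$ preserves $\cS^+$ and is t-exact up to a locally constant shift.

\emph{Step 3: pushforward.} We show by induction on the level of $f:X\to Y$ that $f_*$ preserves $\cS^+$, and is left bounded and almost continuous. By base change we may assume that $Y$ is a scheme. Theorem~\ref{HM}(1) gives, in $\cE(Y)^{\op}$,
\begin{equation}\label{tot}
f_*F\simeq\Tot\,(fp_m)_*p_m^*F,\qquad (fp_m)_*p_m^*F\simeq(fp)_*r_{m*}r_m^*p^*F.
\end{equation}
By induction the terms lie in $\cS^+(Y)$. The functor $r_{m*}r_m^*$ is left t-exact, since $r_m^*$ is t-exact up to a shift and $r_{m*}$ is its right adjoint. So the terms are bounded below uniformly in $m$, by a bound depending only on that of $F$. By (b), the totalization lies in $\cS^+(Y)$ and satisfies the same bound. In any bounded range of degrees it agrees with a finite limit, so $f_*$ is almost continuous.

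Thus $\cS^+$ is a formalism on stacks. Descent along the $p_m^*$ identifies $\cS^+(X)$ with the usual bounded below derived category, and \eqref{tot} identifies $f_*$ with the usual pushforward.

\emph{Step 4: coherent objects.} Let $\bar p^*$ be the t-exact shift of $p^*$ for an atlas $p$. On hearts it is exact and faithful, and its right adjoint $\bar p_*$ preserves filtered colimits. For $F$ in the heart, write $\bar p^*F$ as the union of its coherent subobjects $G_i$. Then $F\subset\bar p_*\bar p^*F$ is the union of the $F_i=F\cap\bar p_*G_i$. Each $F_i$ is coherent, since $\bar p^*F_i\subset G_i$. So the heart is locally noetherian.

For $M$ coherent and $F\in\cS^+(X)$, we have
\begin{equation}\label{homtot}
\Hom(M,F)\simeq\Tot\Hom(p_m^!M,p_m^!F),
\end{equation}
and the terms are uniformly bounded below. By induction on the level, $\Hom(M,-)$ is almost continuous. Hence the natural functor $(\Ind\cS^c(X))^+\to\cS^+(X)$ is fully faithful. Its image contains the heart, therefore all bounded objects, and therefore all objects $F=\colim\tau^{\le n}F$. So it is an equivalence.

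\emph{Step 5: ind-completion.} Put $\cS(X)=\Ind\cS^c(X)$. By Step 4, restriction to bounded below parts identifies the following two spaces of functors, each exact and left bounded in the variables jointly:
\begin{itemize}
\item functors $\prod_i\cS(X_i)\to\cS(Y)$ that are continuous in each variable;
\item functors $\prod_i\cS^+(X_i)\to\cS^+(Y)$ that are almost continuous in each variable.
\end{itemize}
Indeed, both kinds are left Kan extended from coherent objects. Restriction is compatible with composition, so it is an equivalence between the operads formed by these functors. By Steps 2 and 3 the formalism $\cS^+$ takes values in the second operad, so it lifts to the first. As $\cS(pt)=\Vect$, the lift takes values in $\dgCat$.

\emph{Step 6: the remaining properties.} The formula in (2) follows from \eqref{homtot} by induction on the levels of both factors. Here we use that tensoring over $k$ with a bounded below complex preserves uniformly bounded below totalizations. The assertions about closed immersions are checked on an atlas.

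For $f$ proper and schematic, the traces of the base changes of $f$ to schemes glue to a morphism $\theta_f$ in $\cS^+(Y)$, and so do their compatibilities. Via the projection formula, $\theta_{\Delta_f}$ and $\theta_f$ define transformations $\id\to f^!f_*$ and $f_*f^!\to\id$. The triangle identities follow from compatibility with base change and composition, because $\Delta_f$ is a section of both projections $X\times_YX\to X$. Compare \cite[Proposition 4.3]{BN}.
\end{proof}

\section{The K\"unneth formula}\label{kunneth}

\begin{thm}\label{Kunneth}
For all stacks $X$ and $Y$, the functor $\boxtimes:\cS(X)\otimes\cS(Y)\to\cS(X\times Y)$ is an equivalence.
\end{thm}

By Proposition~\ref{stacks}, this functor preserves compact objects and is fully faithful. Its image $\cT(X)$ is the localizing subcategory generated by exterior products. It suffices to show that $\cT(X)$ contains the heart.

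Pullback and pushforward along maps $X'\times Y\to X\times Y$ induced by maps $X'\to X$ preserve $\cT$, since they are continuous and preserve exterior products. A bounded below object lies in $\cT$ as soon as its cohomology objects do.

Let $Z\subset X$ be reduced and closed. A coherent object of the heart supported on $Z\times Y$ is a finite extension of objects pushed forward from $Z\times Y$. We may therefore assume that $X$, and by symmetry $Y$, is reduced. We may also assume that $X$ is nonempty. By noetherian induction on $X$, we may assume:
\begin{itemize}
\item[$(*)$] $\cT(X)$ contains every object of the heart that is supported on $Z\times Y$ for some closed $Z\subsetneq X$.
\end{itemize}

\subsection{Coherent sheaves}
The following lemma is the only place where the perfectness of $k$ enters.

\begin{lemma}\label{division}
Let $D$ be a division algebra over $k$ that embeds in $M_n(K)$ for some finitely generated field extension $K/k$. Then $D$ has a finite projective resolution as a module over $D\otimes_kD^{\op}$.
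\end{lemma}

\begin{proof}
Let $C$ be the center of $D$, and let $A$ be a simple quotient of the $K$-span of $D$ in $M_n(K)$. The center $K'$ of $A$ is finite over $K$, and $C$ maps into $K'$. So $C$ is a subfield of a finitely generated field, and is itself finitely generated over $k$. The map $D\otimes_CK'\to A$ is a surjection from a simple ring, hence an isomorphism. So $D$ is finite dimensional over $C$.

Since $k$ is perfect, $C$ is a localization of a smooth $k$-algebra. Thus $C\otimes_kC$ is regular noetherian of finite dimension. The ring $D\otimes_kD^{\op}$ is an Azumaya algebra over it, and so has finite global dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Kunneth} for $\cQ^!$]
In this proof, sheaves are objects of the heart and functors are underived.

\emph{Generic localization.} Call a sheaf on $X\times Y$ \emph{torsion} if each of its coherent subsheaves vanishes on $X_0\times Y$ for some dense open $X_0\subset X$. By $(*)$, torsion sheaves lie in $\cT(X)$. They form a localizing Serre subcategory, with localization functor \cite{Ga}
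$$LG=\colim_{X_0}j_*j^*G,\qquad j:X_0\times Y\hookrightarrow X\times Y.$$
The map $G\to LG$ has torsion kernel and cokernel, and $LG$ has no torsion. The functor $L$ commutes with filtered colimits and with flat base change in $Y$.

For $Y=pt$, we identify the quotient category $\cA$ with the category of sheaves $G$ on $X$ such that $G\simeq LG$. Its inclusion into all sheaves is left exact and preserves filtered colimits.

\emph{Simple objects.} Let $Q$ be the total ring of fractions of an affine atlas of $X$, and let $\eta:\Spec Q\to X$ be the natural map. The ring $Q$ is a finite product of finitely generated fields. The functor $\eta^*$ is exact and kills exactly the torsion sheaves. So coherent sheaves have finite length in $\cA$, and every nonzero object of $\cA$ contains a simple object.

A simple object $E$ has the form $LE_0$ with $E_0$ coherent. The division algebra $D=\End(E)^{\op}$ acts on the nonzero finite $Q$-module $\eta^*E$, so Lemma~\ref{division} applies to it.

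Let $P$ be any sheaf on $Y$ with a left action of $D$. We claim that
\begin{equation}\label{inT}
E\boxtimes_DP\in\cT(X).
\end{equation}
Choose a finite projective bimodule resolution $R_\bullet\to D$. Tensoring over the division ring $D$ is exact, so $E\otimes_DR_\bullet\otimes_DP$ is a finite resolution of $E\boxtimes_DP$. Its terms are summands of direct sums of copies of $E\boxtimes P$. This proves \eqref{inT}.

\emph{Isotypic subsheaves.} Let $H\simeq LH$ be a nonzero sheaf on $X\times Y$. For a smooth map $\Spec B\to Y$, the restriction $H_B$ is an object of $\cA$ with an action of $B$. For $E$ simple, put
$$P_B=\Hom(E,H_B)=\Hom(E_0,H_B).$$
The functor $\Hom(E_0,-)$ preserves filtered colimits. By Lazard's theorem, $P_B$ is therefore compatible with flat base change in $B$. So the $P_B$ define a sheaf $P$ on $Y$ with an action of $D$.

The evaluation map $E\boxtimes_DP\to H$ is injective. Indeed, over $B$ it is the inclusion of the $E$-isotypic part of the socle of $H_B$ in $\cA$. Since $H\neq0$, we can choose $E$ so that $P\ne0$. By \eqref{inT}, $H$ contains a nonzero subsheaf lying in $\cT(X)$.

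\emph{Conclusion.} Suppose that some coherent sheaf $G$ is not in $\cT(X)$. As $G$ is noetherian, we may assume that all its proper quotients lie in $\cT(X)$. Then no nonzero subsheaf of $G$ lies in $\cT(X)$. In particular $G$ has no torsion, so $G\subset LG$.

Choose a nonzero $H'\subset LG$ lying in $\cT(X)$. The quotient $H'/(H'\cap G)$ embeds in $LG/G$, so it is torsion. Hence $H'\cap G$ lies in $\cT(X)$. It is nonzero, because $H'$ has no torsion. This is a contradiction.
\end{proof}

\subsection{$\cD$-modules}
Now let $\operatorname{char}k=0$.

\begin{lemma}\label{gerbe}
A nonempty reduced stack $X$ has a nonempty open substack $X_0$ and a finite \'etale surjection $q:X'\to X_0$ with the following property. There are a smooth affine scheme $S$ and smooth maps $S\xrightarrow{\sigma}X'\xrightarrow{\pi}S$, with $\pi\sigma=\id$, such that $\sigma$ is surjective with geometrically connected fibers.
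\end{lemma}

\begin{proof}
By \cite[\S2.2]{To2}, after shrinking $X$ the fppf sheaf $S=\pi_0(X)$ is an algebraic space and $X\to S$ is flat. By generic smoothness we may assume that $S$ is smooth affine and $X\to S$ is smooth. After shrinking again and passing to a finite \'etale cover of $S$, this map has a section.

The section is surjective on geometric points. By generic smoothness it is smooth over a dense open substack of $X$, which is the preimage of a dense open subset of $S$. So we may assume $X=B\cG$ for a smooth group stack $\cG$ over $S$. After shrinking once more, the group of connected components of the fibers of $\cG$ is finite \'etale over $S$. Take $X'=B\cG^\circ$.
\end{proof}

We use that shifted pullback along a smooth surjection with geometrically connected fibers is fully faithful on hearts. For schemes this is the standard $\cD$-module form of \cite[4.2.5]{BBD}. It implies that, for $G$ and $G'$ in the heart on a scheme $V$, the sheaf $U\mapsto\Hom(G|_U,G'|_U)$ on smooth $V$-schemes is pulled back from the small \'etale site. Sections of such a sheaf do not change under a smooth surjection with geometrically connected fibers. So the statement for stacks follows by descent.

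\begin{proof}[Proof of Theorem~\ref{Kunneth} for $\Dc$]
We use the notation of Lemma~\ref{gerbe}, and treat $S$, $X'$, $X_0$ and $X$ in turn.

An object of the heart on $S\times Y$ is an object $P$ of the heart on $Y$ with an action of the ring $\cD_S$. The ring $\cD_S\otimes\cD_S^{\op}$ has finite global dimension, since its associated graded ring is regular of finite dimension. Tensoring $P$ with a finite projective bimodule resolution of $\cD_S$ resolves it by summands of sums of copies of $\cD_S\boxtimes P$. So $\cT(S)=\cS(S\times Y)$.

Shifted pullback along $\sigma\times1$ is fully faithful on hearts, and $\pi\sigma=\id$. So every object of the heart on $X'\times Y$ is a shifted pullback from $S\times Y$. Thus $\cT(X')=\cS(X'\times Y)$.

Every object $G$ of the heart on $X_0\times Y$ is a summand of $(q\times1)_*(q\times1)^!G$, because the degree of $q$ is invertible in $k$. Thus $\cT(X_0)=\cS(X_0\times Y)$.

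Finally let $G$ be in the heart on $X\times Y$, and let $j$ be the inclusion of $X_0\times Y$. Then $j_*j^*G$ lies in $\cT(X)$. So does the cone of $G\to j_*j^*G$, by $(*)$. Hence $G\in\cT(X)$.
\end{proof}

\section{Traces for sheaves}\label{traces}

\subsection{Dimensions and traces}
By Proposition~\ref{stacks} and Theorem~\ref{Kunneth}, $\cS:\Corr\to\dgCat$ is symmetric monoidal. It therefore preserves duals and traces. It sends the correspondence $pt\leftarrow A\to pt$ to $\omega(A)$. By Section~\ref{geom}, we obtain
\begin{equation}\label{traceformula}
\Tr(\Phi_Z)\simeq\omega(Z|_\Delta),\qquad HH_*(\cS(X))\simeq\omega(\cL X).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{smooth}]
On a smooth stack, coherent complexes are perfect. So $M\mapsto M^\vee$ gives a self-duality of $\cQ^!(X)$. By Theorem~\ref{Kunneth}, its coevaluation is an object of $\cQ^!(X\times X)$. This object is $\Delta_*\cO_X$, because $\Hom(M\boxtimes N^\vee,\Delta_*\cO_X)\simeq\Hom(M,N)$.

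The evaluation is given on coherent objects by $\Gamma(X,\Delta^*(-))$. Since $\Delta$ has finite Tor amplitude, this functor is left bounded and almost continuous, so the same formula holds on bounded below objects. For the same reason $\Delta^*$ commutes with the totalizations \eqref{tot}, and therefore satisfies base change. Thus
$$HH_*(\Perf X)\simeq\Gamma(X,\Delta^*\Delta_*\cO_X)\simeq\Gamma(\cL X,\cO).$$
For the last assertion, $BG$ is smooth even if $G$ is not, and $\cL BG$ is the adjoint quotient $G/G$.
\end{proof}

\subsection{Integration}

\begin{lemma}\label{adjoints}
Let $g:X\to V$ be a map from a stack to a scheme such that $g_*$ preserves coherence. For every stack $A$ over $V$, pushforward along $g_A:X\times_VA\to A$ preserves coherence. Its right adjoint $g_A^\times$ commutes with $!$-pullback along maps of stacks over $V$.
\end{lemma}

\begin{proof}
By Theorem~\ref{Kunneth}, pushforward along $1\times g:A\times X\to A\times V$ is $\id\otimes g_*$. It has the continuous right adjoint $\id\otimes g^\times$, so it preserves coherence. This right adjoint commutes with $(r\times1)^!=r^!\otimes\id$ for every $r:A'\to A$.

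Since $V$ is separated, the graph $i_A:A\to A\times V$ is a closed immersion. So is its base change $i':X\times_VA\to A\times X$, and we have
$$i_{A*}\,g_{A*}\simeq(1\times g)_*\,i'_*.$$
As $i_{A*}$ detects coherence, $g_{A*}$ preserves coherence. Passing to right adjoints gives $i'^!(1\times g)^\times\simeq g_A^\times i_A^!$. This equivalence is the base change morphism, because the trace of $i_A$ is compatible with base change.

Let $r:A'\to A$ be a map over $V$. Then $i_Ar=(r\times1)i_{A'}$, and the base change morphism is invertible for $i_A$, $i_{A'}$ and $r\times1$. So the base change morphism for $r$ is invertible on the image of $i_A^!$. This functor is essentially surjective, since $i_A$ is a section of the projection to $A$.
\end{proof}

From now on $f:X\to Y$ is cohomologically proper. Checking on an atlas of $Y$, we see that $f_*$ preserves coherence. For a stack $A$ over $Y$, put
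$$\cS_Y(A)=\lim_{V\to Y}\cS(A\times_YV),$$
where $V$ runs over schemes. These categories have pullbacks, pushforwards and base change equivalences, computed termwise. The restriction $\cS(A)\to\cS_Y(A)$ is compatible with all three. By descent it is fully faithful on $\cS^+(A)$.

By Lemma~\ref{adjoints}, the termwise right adjoints of $f_{A*}$ are compatible with the transition functors. They therefore define a right adjoint
$$f_A^\times:\cS_Y(A)\to\cS_Y(X\times_YA),$$
which commutes with $!$-pullback in $A$.

Put $\kappa=f^\times\omega_Y\in\cS_Y(X)$, with counit $\epsilon:f_*\kappa\to\omega_Y$. Let $p_1,p_2:X\times_YX\to X$ be the projections. Base change gives $p_2^!\kappa\simeq p_1^\times\omega_X$. So the identification $p_{1*}\Delta_{f*}\omega_X\simeq\omega_X$ is adjoint to a map
$$\delta:\Delta_{f*}\omega_X\longrightarrow p_2^!\kappa.$$

\begin{defn}\label{integration}
For a map $(X,Z)\to(Y,W)$, in the notation of Lemma~\ref{squares}, \emph{integration along $\tau$} is the composite
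$$\textstyle\int_\tau:\ \tau_*\omega_{Z|_\Delta}\simeq b_*(t,s)^!\Delta_{f*}\omega_X\xrightarrow{\ \delta\ }b_*s^!\kappa\simeq(s'j)^!f_*\kappa\xrightarrow{\ \epsilon\ }\omega_T.$$
It is formed in $\cS_Y(T)$. Its source and target come from $\cS^+(T)$, so it is a morphism in $\cS^+(T)$.
\end{defn}

\begin{remark}
The triple $(\kappa,\epsilon,\delta)$ is compatible with base change. So the $!$-fiber of $\int_\tau$ at a $k$-point of $T$ is integration over the fixed points of the induced self-map of the corresponding fiber of $f$. For $f:X/G\to BG$, the fiber of $\int_{\cL f}$ at $g\in G(k)$ is $\int_{X^g}$.
\end{remark}

For proper maps, representable or not, this is integration in the sense of Grothendieck duality.

\begin{prop}\label{proper}
Suppose that $\Delta_f$ is proper and schematic. Then $f^\times\simeq f^!$ on $\cS_Y$, and $\int_\tau=\theta_b\circ b_*\theta_a$, where $\theta_a$ and $\theta_b$ are the base changes of $\theta_{\Delta_f}$ and of the counit $f_*\omega_X\to\omega_Y$. If $f$ is proper and schematic, then $\int_\tau=\theta_\tau$.
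\end{prop}

\begin{proof}
The functor $\Delta_f^!$ is right adjoint to $\Delta_{f*}$, and $p_1\Delta_f=p_2\Delta_f=\id$. Hence
$$f^!\simeq\Delta_f^!p_1^\times f^!\simeq\Delta_f^!p_2^!f^\times\simeq f^\times.$$
On $\omega_Y$ this equivalence is adjoint to $\delta$. It therefore identifies $\delta$ with $\theta_{\Delta_f}$, which gives the first formula.

If $f$ is proper and schematic, we may take $(\kappa,\epsilon)=(\omega_X,\theta_f)$. The identity $\theta_{p_1}\circ p_{1*}\theta_{\Delta_f}=\id$ then shows that $\delta=\theta_{\Delta_f}$. Compatibility with composition gives $\int_\tau=\theta_\tau$.
\end{proof}

\subsection{Functoriality of traces}
Self-duality identifies continuous functors $\cS(A)\to\cS(B)$ with kernels in $\cS(A\times B)$. If $K\in\cS(Y\times X)$ is the kernel of a functor $G$, then $Gf_*$ has kernel $(f\times1)^!K$ and $f_*G$ has kernel $(1\times f)_*K$. Base change identifies two expressions for the kernel of $f_*$:
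\begin{equation}\label{graph}
(1\times f)_*\Delta_{X*}\omega_X\simeq(f\times1)^!\Delta_{Y*}\omega_Y.
\end{equation}

A \emph{half adjunction} is an object $K$ on $Y\times X$ with maps
$$u:\Delta_{X*}\omega_X\to(f\times1)^!K,\qquad e:(1\times f)_*K\to\Delta_{Y*}\omega_Y,$$
such that \eqref{graph} is homotopic to the composite
$$(1\times f)_*\Delta_{X*}\omega_X\xrightarrow{u}(1\times f)_*(f\times1)^!K\simeq(f\times1)^!(1\times f)_*K\xrightarrow{e}(f\times1)^!\Delta_{Y*}\omega_Y.$$
This is the triangle identity for $f_*\to f_*Gf_*\to f_*$. We regard all these products as stacks over $Y$ through the second factor. The notion then makes sense in $\cS_Y$ as well as in $\cS$.

By the first square of Lemma~\ref{squares}, a half adjunction defines a morphism on $W$:
\begin{multline*}
c(K,u,e):\ h_*(t,s)^!\Delta_{X*}\omega_X\xrightarrow{\ u\ }h_*(ft,s)^!K\\
\simeq(t',s')^!(1\times f)_*K\xrightarrow{\ e\ }(t',s')^!\Delta_{Y*}\omega_Y.
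\end{multline*}
By base change, its source is $j_*\tau_*\omega_{Z|_\Delta}$ and its target is $j_*\omega_T$.

\begin{lemma}\label{kernel}
Let $(K,u,e)$ be the kernel, unit and counit of the right adjoint of $f_*:\cS(X)\to\cS(Y)$. The map $\Tr(\Phi_Z)\to\Tr(\Phi_W)$ induced by $f_*$ is $\Gamma(W,c(K,u,e))$.
\end{lemma}

\begin{proof}
Let $\Theta$ be an endofunctor of $\cS(X)$ with kernel $H$. Composing correspondences gives
$$\Tr(\Theta\Phi_Z)\simeq\Gamma(Z,(t,s)^!H),$$
naturally in $H$, and similarly on $Y$. So the first and last arrows of \eqref{tracemap} are the global sections of the first and last arrows of $c$.

The middle of \eqref{tracemap} is an equivalence $\Tr(Gf_*\Phi_Z)\simeq\Tr(\Phi_Wf_*G)$, which is defined for an arbitrary kernel $K$. Treat $K$ as a variable. Both sides are then obtained by applying $\cS$ to correspondences from $Y\times X$ to $pt$. Since $\cS$ is symmetric monoidal, the equivalence is the image of the one constructed in $\Corr$ from the commuting structure and cyclicity. By the description of cyclicity in Section~\ref{geom}, the latter identifies the two correspondences by means of the Cartesian square $Z\simeq W\times_{Y\times Y}(Y\times X)$. Its image is the base change equivalence in $c$.
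\end{proof}

\begin{lemma}\label{unique}
In $\cS_Y$, the morphism $c(K,u,e)$ is independent of the half adjunction, up to homotopy.
\end{lemma}

\begin{proof}
Let $K_0=(1\times f)^\times\Delta_{Y*}\omega_Y$, with counit $e_0$. Since the right adjoints commute with pullback,
$$(f\times1)^!K_0\simeq(1_X\times f)^\times(f\times1)^!\Delta_{Y*}\omega_Y.$$
So there is exactly one $u_0$, up to homotopy, for which $(K_0,u_0,e_0)$ is a half adjunction, namely the adjoint of \eqref{graph}.

Given another half adjunction $(K,u,e)$, let $\phi:K\to K_0$ be adjoint to $e$, so that $e\simeq e_0\circ(1\times f)_*\phi$. Then $(K_0,(f\times1)^!\phi\circ u,e_0)$ is a half adjunction. Hence $(f\times1)^!\phi\circ u\simeq u_0$. The base change equivalence in $c$ is natural in $K$, so $c(K,u,e)\simeq c(K_0,u_0,e_0)$.
\end{proof}

\begin{prop}\label{functoriality}
Under \eqref{traceformula}, the map $\Tr(\Phi_Z)\to\Tr(\Phi_W)$ induced by $f_*$ is $\Gamma(T,\int_\tau)$.
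\end{prop}

\begin{proof}
Let $\gamma=(f,1):X\to Y\times X$, and let $\iota:X\times_YX\to X\times X$ be the natural map. In $\cS_Y$ we have
$$(f\times1)^!\gamma_*\kappa\simeq\iota_*p_2^!\kappa,\qquad(1\times f)_*\gamma_*\kappa\simeq\Delta_{Y*}f_*\kappa.$$
We claim that $(\gamma_*\kappa,\iota_*\delta,\Delta_{Y*}\epsilon)$ is a half adjunction. The composite to be checked is the pushforward, along the graph $X\to X\times Y$, of
$$\omega_X\xrightarrow{p_{1*}\delta}p_{1*}p_2^!\kappa\simeq f^!f_*\kappa\xrightarrow{f^!\epsilon}\omega_X.$$
This is the identity by the definition of $\delta$, which proves the claim. By base change and Lemma~\ref{squares}, the morphism $c$ of this half adjunction is $j_*\int_\tau$.

The half adjunction of Lemma~\ref{kernel} restricts to another one in $\cS_Y$. By Lemma~\ref{unique}, its morphism $c$ agrees with $j_*\int_\tau$ in $\cS_Y(W)$. Restriction is fully faithful on bounded below objects, so the two agree in $\cS^+(W)$. Now take global sections and apply Lemma~\ref{kernel}.
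\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion follows from Proposition~\ref{stacks} and Theorem~\ref{Kunneth}. The formulas for dimensions and traces are \eqref{traceformula}. Their functoriality is Proposition~\ref{functoriality}, with Proposition~\ref{proper} for proper schematic maps. Grothendieck-Riemann-Roch is \eqref{abstractGRR} for $F=f_*$ and identity correspondences. Atiyah-Bott-Lefschetz is \eqref{abstractGRR} for $Y=W=pt$ and $Z=X$, with $s=\id$ and $t=g$.
\end{proof}

\subsection{Limits of the formulas}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(1) Let $a\in k$ not be a $p$th power, and let $X=\Spec k'$ with $k'=k[x]/(x^p-a)$. The derivative of $x^p-a$ vanishes. So the standard periodic resolution gives $HH_n(k'/k)\simeq k'$ for all $n\ge0$. On the other hand, $\omega(\cL X)$ is cohomologically bounded below.

(2) Let $X=B(\mathbb Z/p)$ and let $M$ be the regular representation. Then $f_*M=k$, so $[f_*M]=1$. But $M$ has $p$ composition factors, all trivial, and characters are additive. So $[M]=p[\cO_X]=0$.

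(3) In characteristic zero, let $A$ be the universal vector extension of an elliptic curve. The pushforward of $\cO_A$ to the curve is the union of the unipotent Atiyah bundles. Each of these has $h^0=h^1=1$, and the transition maps kill $H^1$. So $\Gamma(A,\cO)\simeq k$.

Let $f:pt\to BA$ be the atlas. By base change $f_*\cO\simeq\cO_{BA}$. So $f_*$ is an equivalence on coherent objects, inverse to $f^*$, and it induces an isomorphism $k\to k$ on Hochschild homology.

The stack $\cL BA\simeq A\times BA$ is smooth of dimension zero, so its dualizing complex is a line bundle in degree zero. The object $(\cL f)_*k$ is a sheaf in degree zero supported on $\{0\}\times BA$. There is no nonzero map from such a sheaf to a line bundle.
\end{proof}

\end{document}
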